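\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\NE}{\operatorname{NE}}
\newcommand{\Lo}{\operatorname{Locus}}

\title{The target of a non-elementary Fano conic bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f\colon X\to Y$ be a conic bundle on a complex Fano manifold of dimension $n$, with $\rho_X-\rho_Y>1$. We prove that $Y$ is Fano if $n\leq 7$, and weak Fano if $n\leq 11$. Both bounds are optimal: we construct examples where $Y$ is not Fano for every $n\geq 8$, and examples where $-K_Y$ is not nef for every $n\geq 12$. In particular, this answers a question of Romano.
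\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a complex Fano manifold of dimension $n$, and let $f\colon X\to Y$ be a \emph{Fano conic bundle}, namely a contraction of $X$ whose fibers are plane conics. The target $Y$ is smooth, and Wi\'sniewski \cite[\S4]{WIS} asked whether it is Fano. He showed that this is true for $n\leq 4$, and gave a counterexample with $n=6$. Later Romano \cite{ROM2} found examples where $-K_Y$ is not even nef. All these examples are \emph{elementary}, that is, $\rho_X-\rho_Y=1$. For \emph{non-elementary} conic bundles, the main theorem of \cite{ROM} gives the following information.

\begin{thm}[\cite{ROM}, Theorem 1.1]\label{romano}
Every Fano conic bundle $f\colon X\to Y$ has $\rho_X-\rho_Y\leq 8$, and $Y$ is Fano as soon as $\rho_X-\rho_Y\geq 3$. When $\rho_X-\rho_Y=2$, either $Y$ is Fano, or $\rho_Y\geq 3$ and $Y$ has a smooth $\PP^1$-fibration onto a smooth variety.
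\end{thm}

It was left open in \cite{ROM} whether the target of a non-elementary Fano conic bundle can fail to be Fano, and the problem is posed again in \cite[Question 2]{ROM2}. Subsequent work has approached these conic bundles through the Lefschetz defect $\delta_X$ of \cite{CAS1}. Casagrande, Romano and Secci \cite{CRS} classified Fano manifolds with $\delta_X=3$. The closest work to ours is the recent paper of Casagrande \cite{CAS3}, which builds on \cite{CAS2} and treats $\delta_X=2$. In the case relevant here, she shows that $Y$ is a $\PP^1$-bundle over a manifold $T$ and studies the del Pezzo fibration $X\to T$. When its fibers have degree $4$, she proves that $T$ is Fano and describes $X$ explicitly. To our knowledge, these results leave Romano's question open.

We answer the question, and we find exactly the dimensions in which the answer changes.

\begin{thm}\label{main}
Let $f\colon X\to Y$ be a non-elementary Fano conic bundle, and set $n=\dim X$.
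\begin{enumerate}[(1)]
\item If $n\leq 7$, then $Y$ is Fano.
\item If $n\leq 11$, then $Y$ is weak Fano, i.e.\ $-K_Y$ is nef and big.
\item In any dimension, if $Y$ is not Fano, then $Y\cong\PP_T(\OO\oplus\OO(M))$ for a divisor $M$ on a Fano manifold $T$.
\end{enumerate}
\end{thm}

\begin{thm}\label{examples}
For all integers $s\geq 0$ and $n\geq 4s+8$, there is a Fano conic bundle $f\colon X\to Y$ with $\dim X=n$, $\rho_X=5$ and $\rho_Y=3$, such that $Y$ has an extremal ray whose minimal rational curves $C$ satisfy $K_Y\cdot C=s$.
\end{thm}

Together, the two theorems give the following.

\begin{corollary}
A non-elementary Fano conic bundle of dimension $n$ whose target is not Fano exists if and only if $n\geq 8$. One whose target is not weak Fano exists if and only if $n\geq 12$.
\end{corollary}

Theorem \ref{examples} also shows that the bound $\rho_Y\geq 3$ of Theorem \ref{romano} is sharp. Parts (1) and (2) of Theorem \ref{main} follow from a lower bound for $n$ which is linear in $K_Y\cdot C$, see Theorem \ref{strong}. This bound is optimal when $K_Y\cdot C\in\{0,1\}$. We do not know the optimal bound for larger values (see \S\ref{further}).

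\medskip

Section 2 collects the known results that we use. In Section 3 we prove a dimension estimate for a Fano manifold containing two smooth divisors which are divisible by $2$ and negative on an extremal ray. Deformation theory gives a first estimate, but the sharp thresholds require global arguments. For a divisorial ray we use an identity for the Hilbert polynomial. For a small ray we produce a $\PP^2$-bundle structure.

In Section 4 we prove Theorem \ref{main}. The fibers of $f$ over a rational curve $C\subset Y$ with $K_Y\cdot C\geq 0$ are double lines. We differentiate the equation of $X$ along the fibers of $Y\to T$, and deduce that the image of $C$ lies in the smooth locus of a divisor of $T$ which is very negative on it. This forces $T$ to have large dimension, and the borderline case is the one treated in Section 3. The examples are constructed in Section 5.

\section{Notation and Preliminaries}

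\subsection{Notations and Conventions}
All varieties are complex and projective, and projective bundles parametrize quotients of rank one. We use additive notation for line bundles, and often omit pull-backs. The spaces $\NN_1(Z)$, $\NN^1(Z)$, the Picard number $\rho_Z$ and the cone of curves $\NE(Z)$ have their usual meaning. For a closed subset $F\subset Z$, the span of the classes of curves in $F$ is denoted by $\NN_1(F,Z)$.

Let $R$ be an extremal ray. Its locus $\Lo(R)$ is the union of the curves with class in $R$. A \emph{minimal rational curve} of $R$ is a rational curve $C$ in $R$ of least degree with respect to an ample divisor. If $R$ is $K$-negative, then $-K\cdot C$ is the \emph{length} of $R$.

If $Z$ is the target of a contraction of a Fano manifold $X$, then $\NE(Z)$ is the image of $\NE(X)$. Hence it is spanned by finitely many classes of rational curves.

\subsection{Preliminaries on conic bundles}\label{cb}
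Let $f\colon X\to Y$ be a Fano conic bundle. The sheaf $\VV:=f_*\OO_X(-K_X)$ is locally free of rank $3$, and $X\subset\PP(\VV)$ is the zero locus of a section
$$Q\in H^0(Y,S^2\VV\otimes\Lambda),\qquad \Lambda:=-K_Y-\det\VV .$$
The tautological bundle restricts to $-K_X$. The section $\det Q$ defines a reduced divisor $\Delta_f$, the discriminant, and $\Sing(\Delta_f)$ is the locus where the fiber is a double line (see \cite[\S1]{SARK} and \cite[\S2.2]{ROM2}).

\begin{proposition}[\cite{WIS}, Proposition 4.3; see \cite{ROM2}, Proposition 2.2]\label{wis}
Every rational curve $C\subset Y$ with $K_Y\cdot C\geq 0$ is contained in $\Sing(\Delta_f)$.
\end{proposition}

Suppose that $\rho_X-\rho_Y=2$. By \cite[Propositions 3.4 and 3.5, Remark 3.7]{ROM} we have
$$\Delta_f=A\sqcup\Delta,\qquad f^*A=E+\hat E.$$
Here $A$ is a smooth prime divisor, and $E,\hat E$ are $\PP^1$-bundles over $A$. Their fibers $e,\hat e$ satisfy $E\cdot e=\hat E\cdot\hat e=-1$ and $E\cdot\hat e=\hat E\cdot e=1$. Moreover, every irreducible component of $\Delta$ has irreducible inverse image. In particular, if $\Delta\neq\emptyset$, then $n\geq 3$ and $\Delta$ is not a smooth, simply connected variety.

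\begin{proposition}[\cite{ROM}, Theorem 4.2(3)]\label{fibration}
If $\rho_X-\rho_Y=2$ and $\Delta\neq\emptyset$, then there is a smooth $\PP^1$-fibration $\xi\colon Y\to T$ onto a smooth variety, such that $A$ has positive degree on the fibers.
\end{proposition}

\begin{proof}
The last property appears only within the proof in \cite{ROM}, so we recall Romano's argument. Let $D$ be a component of $f^{-1}(\Delta)$. Then $\NN_1(D,X)$ lies in $E^\perp\cap\hat E^\perp$, which has codimension $2$. By \cite[Proposition 2.6 and Lemma 2.7]{ROM} there are smooth prime divisors $G_i\subset X$ which are $\PP^1$-bundles, with fibers $g_i$, such that $D\cdot g_i>0$, and such that $\NN_1(D,X)$ and the classes $[g_i]$ span a hyperplane. Thus we may assume that $[g_1]\notin E^\perp\cap\hat E^\perp$. Since $g_1$ meets $D$, both $E\cdot g_1$ and $\hat E\cdot g_1$ are non-negative, so $f^*A\cdot g_1>0$.

If $G_1$ did not dominate $Y$, it would contain a curve $e$ or $\hat e$. The class of this curve would lie in $\mathbb{R}[g_1]+\NN_1(D,X)$, which is impossible because $E$ and $\hat E$ have opposite signs on it. So $f(G_1)=Y$. As $\NN_1(A,Y)\subset\Delta^\perp$, \cite[Proposition 2.9]{ROM} gives a smooth $\PP^1$-fibration of $Y$ contracting $f(g_1)$.
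\end{proof}

\subsection{Preliminaries on extremal rays and rational curves}

\begin{thm}\label{rays}
Let $\varphi\colon Z\to Z'$ be the contraction of a $K$-negative extremal ray $R$, of length $\lambda$, on a manifold $Z$.
\begin{enumerate}[(1)]
\item \cite[Theorem 1.1]{WIS} Every irreducible component $F$ of a non-trivial fiber satisfies $\dim\Lo(R)+\dim F\geq\dim Z+\lambda-1$.
\item \cite[Theorem 5.1]{AO} If $\varphi$ is divisorial and its non-trivial fibers have dimension $\lambda$, then $Z'$ is smooth and $\varphi$ is the blow-up of a smooth subvariety of codimension $\lambda+1$.
\item \cite[Lemma 2.12]{FUJ} If $\varphi$ is equidimensional with general fiber $\PP^r$, and a line bundle $L$ restricts to $\OO(1)$ on this fiber, then $Z'$ is smooth and $Z$ is the projective bundle $\PP(\varphi_*L)$.
\end{enumerate}
\end{thm}

\begin{thm}[\cite{BCW}]\label{bcw}
Let $Z$ be a manifold of dimension $r\geq 3$ whose blow-up at a point $a$ is Fano. Then $Z$ is $\PP^r$, or a quadric, or the blow-up of $\PP^r$ along a smooth subvariety of codimension $2$ contained in a hyperplane which does not pass through $a$.
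\end{thm}

By Mori's theorem, a Fano manifold $Z$ contains a rational curve of anticanonical degree at most $\dim Z+1$. We also use the following standard facts, for which we refer to \cite[II.1 and IV.2.6]{KOL} and \cite[Lemmas 4.1, 5.1 and 5.4]{ACO}. A \emph{family of rational curves} $V$ is an irreducible component of $\operatorname{RatCurves}^n(Z)$, and it is \emph{unsplit} if it is proper. The members through a point $x$ form the subfamily $V_x$. The union of the members meeting a subset $F$ is $\Lo(V)_F$.

\begin{lemma}\label{families}
Let $V$ be a family of rational curves on a manifold $Z$, and let $\Gamma$ be a member of $V$.
\begin{enumerate}[(1)]
\item $\dim V\geq -K_Z\cdot\Gamma+\dim Z-3$.
\item If $V_x$ is non-empty and proper, then $\dim\Lo(V_x)\geq-K_Z\cdot\Gamma-1$, and every curve in $\Lo(V_x)$ is numerically proportional to $\Gamma$.
\item Let $V$ be unsplit, and let $F$ be a subvariety meeting $\Lo(V)$, with $[\Gamma]\notin\NN_1(F,Z)$. Then $\dim\Lo(V)_F\geq\dim F-K_Z\cdot\Gamma-1$. Every curve in $\Lo(V)_F$ is numerically equivalent to $\alpha C+\beta\Gamma$, where $C$ is a curve in $F$ and $\alpha\geq 0$.
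\end{enumerate}
\end{lemma}

\begin{lemma}\label{easy}
Let $C$ be a minimal rational curve of an extremal ray of a manifold $T$. Let $D$ be an effective divisor which contains $C$ and is smooth along $C$. Then $\dim T\geq(-K_T-D)\cdot C$.
\end{lemma}

\begin{proof}
By minimality and extremality, the deformations of $C$ in $D$ are unsplit. The estimate in Lemma \ref{families}(2) needs smoothness only along the curve. Hence $\dim D\geq-K_D\cdot C-1$.
\end{proof}

\section{Fano manifolds with two smooth even divisors}

This section is devoted to the following estimate, which does not involve conic bundles.

\begin{proposition}\label{key}
Let $T$ be a Fano manifold of dimension $N$. For $i=1,2$ let $L_i$ be a divisor on $T$, and let $D_i\in|2L_i|$ be smooth, possibly disconnected. Assume that
$$B:=-K_T-L_1-L_2$$
is ample. Assume also that a minimal rational curve $C$ of an extremal ray $R$ satisfies
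$$-K_T\cdot C=l+1,\qquad L_1\cdot C=L_2\cdot C=-l$$
for some $l\geq 1$. Then $N\geq 3l+3$, and $N\geq 3l+4$ if $l\geq 2$.
\end{proposition}

We keep this notation in the whole section, and denote by $\varphi$ the contraction of $R$. Note that $\Lo(R)\subset D_1\cap D_2$, and that every rational curve in $R$ has degree at least $3l+1$ with respect to $-K_{D_i}$.

\begin{lemma}\label{common}
Let $D$ be a common connected component of $D_1$ and $D_2$. Then $-K_D\equiv B_{|D}$, so $D$ is Fano. There is an extremal ray $R'$ of $T$ with $D\cdot R'>0$. It has length at least $3$, and for $i=1,2$ we have $L_i\cdot R'>0$ and $\Lo(R')\cap(D_i-D)=\emptyset$.
\end{lemma}

\begin{proof}
The first statement follows from $2L_{i|D}\sim D_{|D}$, and $R'$ exists because $T$ is Fano. An irreducible curve $\gamma$ in $R'$ meets $D$, so it is not contained in $D_i-D$. Hence $2L_i\cdot\gamma\geq D\cdot\gamma>0$, and $-K_T\cdot\gamma=(B+L_1+L_2)\cdot\gamma\geq 3$.

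By Theorem \ref{rays}(1), the non-trivial fibers of the contraction of $R'$ have dimension at least $2$. So $R'$ contains a curve lying in $D$, and $(D_i-D)\cdot R'=0$. Therefore $\gamma$ is disjoint from $D_i-D$.
\end{proof}

\begin{lemma}\label{divisorial}
Proposition \ref{key} holds when $\varphi$ is divisorial.
\end{lemma}

\begin{proof}
Set $c:=N-3l-1$. Suppose by contradiction that
\begin{equation}\label{contra}
c\leq 1,\qquad\text{or}\qquad c=2\ \text{ and }\ l\geq 2.
\end{equation}
The exceptional divisor $D$ of $\varphi$ is a common component of $D_1$ and $D_2$. A general fiber of $\varphi_{|D}$ is a Fano manifold whose rational curves have anticanonical degree at least $3l+1$. Thus it has dimension at least $3l$, and $\dim\varphi(D)\leq c$.

Let $R'$ be as in Lemma \ref{common}, and let $\varphi'\colon T\to T'$ be its contraction. If $F'$ is a fiber of $\varphi'$, then $\varphi$ is finite on $F'\cap D$, so $\dim F'\leq c+1\leq 3$.

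\medskip
\noindent\textit{\textbf{Step 1}}: $\varphi'$ is of fiber type.

Suppose that $\varphi'$ is birational. By Theorem \ref{rays}(1) and (2), $c=2$ and $\varphi'$ is the blow-up of a smooth subvariety $J'$ of codimension $4$. Its exceptional divisor $J$ is a $\PP^3$-bundle over $J'$. A line in a fiber has anticanonical degree $3$, hence degree $1$ with respect to $L_1$. Moreover $D_{|J}\sim 2L_{1|J}$ and $D$ contains no fiber. So $D$ cuts a quadric on every fiber. We claim that this quadric is a double plane.

Since $J\cap D$ has pure dimension $N-2>2$, each of its points lies on a curve in $J\cap D$ contracted by $\varphi$. Let $\Gamma$ be the normalization of such a curve, and let $P:=J\times_{J'}\Gamma$. The line bundle $\mathcal{H}:=-L_{1|\Gamma}$ has degree $h>0$. On $P$ consider $\tau:=L_1+\mathcal{H}$, and write $P=\PP_\Gamma(\mathcal{E})$ with tautological bundle $\tau$. The class $\tau$ has degree zero on the natural section of $P\to\Gamma$, and $\rho_P=2$. Hence $\tau$ is numerically a positive multiple of the pull-back of an ample divisor on $\varphi(T)$. It follows that $\mathcal{E}$ is nef, and that
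$$0=\tau^3\cdot D_{|P}=\tau^3\cdot(2\tau-2\mathcal{H}),\qquad\text{so}\qquad \deg\mathcal{E}=h.$$

The equation of $D_{|P}$ is a non-zero map $\mathcal{H}^{\otimes 2}\to S^2\mathcal{E}$. So the first term $\mathcal{E}_1$ of the Harder--Narasimhan filtration of $\mathcal{E}$ has slope at least $h$. As $\mathcal{E}/\mathcal{E}_1$ is nef, $\mathcal{E}_1$ is a line bundle of degree $h$, and $\mathcal{E}/\mathcal{E}_1$ is semistable of degree $0$. Then $S^2\mathcal{E}/\mathcal{E}_1^{\otimes 2}$ has maximal slope $h<2h$, and the map factors through $\mathcal{E}_1^{\otimes 2}$. This proves the claim.

By generic smoothness $D_{|J}$ is a double divisor. Thus the smooth divisors $D$ and $J$ are tangent along their intersection, and their normal bundles are isomorphic on it. This is impossible, because they have degrees $2$ and $-1$ on a line in one of the double planes.

\medskip
\noindent\textit{\textbf{Step 2}}: Two conditions on the Hilbert polynomial of $D$.

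By Step 1 and Lemma \ref{common}, $D=D_1=D_2$. Set $L:=L_1$, so that $D\sim 2L$ and $-K_T-2L$ is ample. Let $H$ be the pull-back of an ample $\mathbb{Q}$-divisor on $T'$, normalized by $H\cdot C=1$. Set $\tau:=L+lH$, so that $\tau\cdot C=0$. By Riemann--Roch we have polynomials
$$P(x,y):=\chi(T,x\tau+yH),\qquad p(x,y):=\chi(D,x\tau+yH).$$
Here $\deg p\leq 3l+c$, and $p(0,0)=1$.

For $j=1,2$, all the direct images of $\OO_T(-jL)$ under $\varphi'$ are zero. Indeed $L$ is positive on the fibers, and $-jL-K_T$ is $\varphi'$-ample, so relative Kodaira vanishing applies. Therefore $P(-1,y)=P(-2,y)=0$ identically. Let $S=e^{\partial_x-l\partial_y}$ be the translation by $L$, acting on polynomials. The operator $1+S$ is invertible, and
$$p=(1-S^{-2})P=(1+S)(S^{-1}-S^{-2})P.$$
This gives the first condition:
\begin{equation}\label{first}
\bigl((1+S)^{-1}p\bigr)(0,y)=0.
\end{equation}

In the same way, let $G$ be a line bundle on $T$ with $-3l\leq G\cdot C\leq-1$. Since $-K_D\cdot C=3l+1$, all the direct images of $G_{|D}$ under $\varphi$ are zero, so $\chi(D,G)=0$. As $(-K_T+L)\cdot C=1$, the line bundles of any given degree on $C$ are Zariski dense in the corresponding affine hyperplane of $\NN^1(T)$. Hence $p$ vanishes for $y=-1,\dots,-3l$. This gives the second condition:
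\begin{equation}\label{second}
p(x,y)=\binom{y+3l}{3l}\,\tilde p(x,y),\qquad \tilde p\neq 0,\quad\deg\tilde p\leq c.
\end{equation}

\medskip
\noindent\textit{\textbf{Step 3}}: The two conditions are incompatible.

For a Laurent series $g(z)$, define a polynomial in $y$ by
$$\langle g\rangle:=\operatorname{Res}_{z=0}\frac{g(z)\,e^{yz}}{(1-e^{-z})^{3l+1}}\,dz.$$
Then $\partial_y\langle g\rangle=\langle zg\rangle$, and $\langle g\rangle=0$ if and only if $g$ has order at least $3l+1$. Moreover $\langle(1-e^{-z})^{-j}\rangle=\binom{y+3l+j}{3l+j}$ for $j\geq 0$. Set
$$\kappa:=\coth\frac z2=\frac{2}{1-e^{-z}}-1,\qquad\theta:=\tanh\frac{lz}{2}.$$
Then $\langle\kappa^j\rangle$ is the product of $\binom{y+3l}{3l}$ and a polynomial of degree exactly $j$. By \eqref{second} we can write
$$p=\sum_{i+j\leq c}a_{ij}\,x^i\langle\kappa^j\rangle,$$
where the constants $a_{ij}$ are not all zero.

The value at $x=0$ of $(1+S)^{-1}(x^i\langle g\rangle)$ is $\langle h_ig\rangle$, where $h_i$ is the $i$-th derivative of $(1+e^{w-lz})^{-1}$ with respect to $w$, at $w=0$. Explicitly,
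$$h_0=\tfrac12(1+\theta),\qquad h_1=-\tfrac14(1-\theta^2),\qquad h_2=-\tfrac14\theta(1-\theta^2).$$
So $h_i$ is the product of the unit $1+\theta$ and a polynomial of degree exactly $i$ in $\theta$. By \eqref{first}, there is a non-zero polynomial $\Phi$ in two variables, of degree at most $c$, such that $\Phi(\theta,\kappa)$ has order at least $3l+1$ at $z=0$.

The series $\kappa^2,\kappa,1,\theta,\theta^2$ have orders $-2,-1,0,1,2$. This already excludes $c\leq 1$. Expanding $\kappa=\coth(l^{-1}\operatorname{artanh}\theta)$, we find
$$\theta\kappa=l-\frac{l^2-1}{3l}\,\theta^2-\frac{(l^2-1)(4l^2-1)}{45\,l^3}\,\theta^4+O(\theta^6).$$
If $l\geq 2$, the coefficient of $\theta^4$ is non-zero. So for $c=2$ the order of $\Phi(\theta,\kappa)$ is at most $4$, which is less than $3l+1$. Both cases of \eqref{contra} are therefore impossible.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
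By Lemma \ref{divisorial} we can assume that $\dim\Lo(R)\leq N-2$. On each component of $D_1$, the cone of curves contracted by $\varphi$ is spanned by finitely many $K$-negative extremal rays, of length at least $3l+1$. For such a ray, Theorem \ref{rays}(1) gives $2(N-2)\geq N-1+3l$, that is, $N\geq 3l+3$.

From now on we suppose that $N=3l+3$ and $l\geq 2$, and we look for a contradiction. Equality holds in the estimate above. By Theorem \ref{rays}(2), each of these rays gives the blow-up of a smooth point. The exceptional divisors are pairwise disjoint, since they cannot share a curve. Every curve in $R$ is negative on one of them, so their union is $\Lo(R)$. Fix one of them, $F\cong\PP^{N-2}$. We can take for $C$ a line in $F$. By adjunction, $F$ has normal bundle $\OO(-1)$ in both $D_1$ and $D_2$.

Consider the rational curves in $T$ which meet $F$ and are not contained in $F$. They exist because $T$ is rationally connected, and their classes are not in $R$. We call such a curve \emph{short} if its $B$-degree is minimal among them. Let $\Gamma$ be a short curve. By minimality:
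\begin{equation}\label{short}
\begin{gathered}
\text{a connected effective cycle of rational curves which meets $F$ and is}\\
\text{numerically equivalent to $\Gamma$ is irreducible and reduced.}
\end{gathered}
\end{equation}
Hence, if $V$ is a family containing $\Gamma$ and $x\in F$, then $V_x$ is proper. By Lemma \ref{families}(2), $\Lo(V_x)\cap F$ is finite. As $F$ has codimension $2$, we get
\begin{equation}\label{three}
\dim\Lo(V_x)\leq 2\quad\text{for }x\in F,\qquad\text{and}\qquad-K_T\cdot\Gamma\leq 3.
\end{equation}

\medskip
\noindent\textit{\textbf{Step 1}}: There is no extremal ray $R'$, positive on both $L_1$ and $L_2$, whose contraction has fibers of dimension at most $2$.

Let $\varphi'\colon T\to T'$ be the contraction of such a ray. Its length is at least $3$. By Theorem \ref{rays}(1), $\varphi'$ is of fiber type and equidimensional, of relative dimension $2$. The general fiber is $\PP^2$, with $L_1$ restricting to $\OO(1)$. By Theorem \ref{rays}(3), $T'$ is smooth and $T=\PP(\mathcal{E})$, where $\mathcal{E}=\varphi'_*L_1$. The map $F\to T'$ is finite and surjective, so $\rho_{T'}=1$.

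The divisor $D_1$ is defined by a section of $S^2\mathcal{E}$, and it cuts a smooth conic on a general fiber. The determinant is then a non-zero section of $2\det\mathcal{E}$, so $\det\mathcal{E}$ is nef. From $-K_T=3L_1-K_{T'}-\det\mathcal{E}$ we obtain
$$-K_{T'}\cdot\varphi'_*C\geq(-K_T-3L_1)\cdot C=4l+1.$$

In particular $T'$ is Fano, and it contains a rational curve $C'$ with $-K_{T'}\cdot C'\leq N-1$. Pull back the $\PP^2$-bundle to the normalization of $C'$. The cone of curves of this threefold is spanned by a line in a fiber and by a minimal section. The threefold contains a curve which maps onto a curve in $F$. Since $R$ is extremal, the minimal section maps onto a rational curve in $R$. By the minimality of $C$ we get $4l+1\leq N-1=3l+2$, against $l\geq 2$.

\medskip
\noindent\textit{\textbf{Step 2}}: The components of $D_1$ and $D_2$ which contain $F$ are distinct.

Suppose that both are equal to $D$. Take $R'$ as in Lemma \ref{common}, with contraction $\varphi'$. Then $D$ is Fano, and $F$ is the exceptional divisor of the blow-up $D\to Z$ of a point $a$, with $Z$ as in Theorem \ref{bcw}. Let $\gamma\subset D$ be an irreducible curve in $R'$, disjoint from $F$.

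If $Z$ is a projective space or a quadric, let $g$ be the transform of a line through $a$. Then $\gamma\equiv\delta(C+g)$ with $\delta>0$. This contradicts the extremality of $R'$, so there is no such $\gamma$.

In the remaining case, let $g$ be the transform of a line joining $a$ to the center of $Z\to\PP^{N-1}$. Let $\hat g$ be a non-trivial fiber of this blow-up. Both curves have anticanonical degree $1$ in $D$, so
$$B\cdot g=1,\qquad -K_T\cdot g=1+2L_1\cdot g,\qquad-K_T\cdot\hat g=1+2L_1\cdot\hat g.$$
Thus $g$ is short, and $L_1\cdot g\leq 1$ by \eqref{three}. Also $L_1\cdot\hat g\geq 0$, because $T$ is Fano. The classes of $C,g,\hat g$ form a basis of $\NN_1(D)$, and $\gamma\equiv\delta(C+g)+\beta\hat g$, where $\delta\geq 0$ is the degree of $\gamma$ with respect to $\OO_{\PP^{N-1}}(1)$. If $\delta>0$, the extremality of $R'$ forces $\beta<0$. Then $L_1\cdot\gamma\leq\delta(1-l)<0$, which is impossible. So $\gamma$ is one of the fibers $\hat g$.

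A surface in $D$ contracted to a point by $\varphi'$ must be disjoint from $F$. By the above, there is no such surface in any of the three cases. Since $D\cdot R'>0$, the fibers of $\varphi'$ have dimension at most $2$. This contradicts Step 1.

\medskip
\noindent\textit{\textbf{Step 3}}: Up to exchanging the indices, $L_2\cdot\Gamma\leq 0$.

Otherwise \eqref{three} gives $-K_T\cdot\Gamma=3$ and $B\cdot\Gamma=1$, so $V$ is unsplit. By Lemma \ref{families}(3), $\Lo(V)_F=T$, and every curve in $T$ is numerically equivalent to $\alpha C+\beta\Gamma$ with $\alpha\geq 0$. Hence $\Gamma$ spans an extremal ray, whose contraction is finite on $F$. Each fiber is a finite union of sets $\Lo(V_x)$ with $x\in F$, so it has dimension at most $2$. This again contradicts Step 1.

\medskip
\noindent\textit{\textbf{Step 4}}: The final contradiction.

Since $\Gamma$ meets $F$ and $D_2\cdot\Gamma\leq 0$, the curve $\Gamma$ lies in the component $D$ of $D_2$ containing $F$. We now work in $D$, where $F\cdot\Gamma>0$. By \eqref{short}, every family of rational curves in $D$ with class $[\Gamma]$ is unsplit. Only finitely many of its members pass through any given point. Otherwise they would sweep out a surface meeting $F$ in a curve, against Lemma \ref{families}(2).

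Fix such a family containing $\Gamma$, and let $G$ be its locus. The universal family is finite over $G$. Set $k:=-K_D\cdot\Gamma=(-K_T-2L_2)\cdot\Gamma\geq 1$. By Lemma \ref{families}(1), $\dim G\geq\dim D+k-2$. Hence $k\leq 2$, which gives $L_2\cdot\Gamma=0$ and $L_1\cdot\Gamma=k-B\cdot\Gamma\leq 1$. By Step 2, $\Theta:=D_{1|D}$ is an effective divisor, and
$$\Theta\cdot C=-2l,\qquad\Theta\cdot\Gamma\leq 2.$$
Let $\mu$ be the multiplicity of $F$ in $\Theta$. We show that $\Theta\cdot\Gamma\geq 2l$, which is the desired contradiction.

Intersecting with $C$ gives $\mu\geq 2l$. If $G=D$, a general member of the family is not contained in $\Theta$, and so $\Theta\cdot\Gamma\geq\mu\geq 2l$.

Otherwise $k=1$, and $G\neq F$ is a prime divisor meeting $F$. The universal family is finite over the normalization $\tilde G$ of $G$. So a general member, which we still call $\Gamma$, lifts to the smooth locus of $\tilde G$. It does not move with a point fixed, hence $-K_{\tilde G}\cdot\Gamma\leq 2$. Since $\Gamma$ is not contained in the conductor, adjunction gives
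$$-2\leq K_{\tilde G}\cdot\Gamma\leq(K_D+G)\cdot\Gamma,\qquad\text{so}\qquad G\cdot\Gamma\geq-1.$$
Let $\nu$ be the multiplicity of $G$ in $\Theta$. As $G\cdot C\geq 1$, we have $-2l=\Theta\cdot C\geq\nu-\mu$. Therefore $\Theta\cdot\Gamma\geq\mu-\nu\geq 2l$.
\end{proof}

\section{Main Theorem on the target of the conic bundle}

Until Theorem \ref{strong}, $f\colon X\to Y$ is a Fano conic bundle with $\rho_X-\rho_Y=2$ and $\Delta\neq\emptyset$, in the notation of \S\ref{cb}. Let $\xi\colon Y\to T$ be given by Proposition \ref{fibration}, and denote its fibers by $Y_p$. The manifold $T$ is rationally connected, hence simply connected.

The first assertion below is contained in \cite[Theorem 1.4]{CAS3} in the setting of that paper. The argument with ruled surfaces comes from \cite[Lemma 2.5]{CRS}.

\begin{lemma}\label{base}
The divisor $A$ is a section of $\xi$. There is a divisor $M$ on $T$ such that $Y\cong\PP_T(\OO\oplus\OO(M))$ and $Y\smallsetminus A$ is the total space of $\OO(M)$. In terms of the fiber coordinate $t$, the equation of $\Delta$ is
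\begin{equation}\label{disc}
t^d+c_2t^{d-2}+\dots+c_{d-1}t+c_d=0,\qquad c_j\in H^0(T,jM),\quad d\geq 2.
\end{equation}
Moreover $-K_T-M$ is ample.
\end{lemma}

\begin{proof}
Since $A$ meets every fiber and $A\cap\Delta=\emptyset$, the divisor $\Delta$ is finite over $T$. Then $\Delta$ meets every fiber, and $A$ is finite over $T$ too. Let $d$ be the degree of $\Delta\to T$. If $d=1$, then $\Delta\cong T$ is smooth and simply connected, which is excluded by \S\ref{cb}. So $d\geq 2$.

Let $\Gamma\subset T$ be a general complete intersection curve, and let $S:=\xi^{-1}(\Gamma)$. The curve $A_S:=A\cap S$ is smooth and irreducible, and $\Delta\cap S$ is reduced. The ruled surface $S$ contains at most one irreducible curve of negative self-intersection, and such a curve is a section. If $A_S^2>0$, all components of $\Delta\cap S$ are negative by the Hodge index theorem, against $d\geq 2$. If $A_S^2<0$, then $A_S$ is a section, and so is $A$. If $A_S^2=0$, then $A_S$ is numerically proportional to $K_{S/\Gamma}$, and $A_S\to\Gamma$ is \'etale by adjunction. Then $\Gamma$ misses the branch divisor of $A\to T$, which is therefore empty. As $T$ is simply connected, $A$ is again a section.

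Now $Y\smallsetminus A$ is a bundle of affine lines, in which $\Delta$ is locally defined by a monic polynomial of degree $d$. The barycenter of the roots gives a section $T_0$ disjoint from $A$. Taking $T_0$ as zero section, we obtain $M$ and \eqref{disc}.

Finally, $\Sigma:=E\cap\hat E$ is isomorphic to $A\cong T$, and $A_{|A}=-M$. By adjunction, $-K_{X|\Sigma}=-K_\Sigma+(E+\hat E)_{|\Sigma}=-K_T-M$.
\end{proof}

We identify $T$ with the zero section $T_0\subset Y$. We have
\begin{equation}\label{KY}
-K_Y\sim A+T_0-\xi^*K_T\sim 2A+\xi^*(-K_T+M),\qquad K_{Y|T_0}=K_T-M.
\end{equation}

\begin{lemma}\label{bad}
Let $C\subset T$ be a rational curve with $s:=(K_T-M)\cdot C\geq 0$.
\begin{enumerate}[(1)]
\item All the $c_j$ vanish on $C$. Moreover $-M\cdot C\geq 2s+2$ and $-K_T\cdot C\geq s+2$.
\item If $d\geq 3$, then $c_{d-1}$ defines a divisor which is smooth along $C$.
\end{enumerate}
\end{lemma}

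\begin{proof}
Set $m:=-M\cdot C$. Then $2m=s+(-K_T-M)\cdot C>0$, so every $c_j$ vanishes on $C$. By Proposition \ref{wis}, $Q$ has rank one at every point $p$ of $C\subset T_0$. Near $p$, in suitable frames of $\VV$ and $\Lambda$, we can write
$$Q=z^2+q,\qquad q=q_{11}x^2+2q_{12}xy+q_{22}y^2,\qquad q_{ij}(p)=0.$$
Let $\dot q$ be the binary form $(\partial q/\partial t)(p)$.

\medskip
\noindent\textit{\textbf{Step 1}}: $\dot q\neq 0$.

The surface $S:=f^{-1}(Y_p)$ is flat over $Y_p$, with smooth general fiber. It is integral and Gorenstein, and $-K_S=-K_{X|S}$ is ample. Suppose that $\dot q=0$. Then $S$ is singular along the line $f^{-1}(p)$.

Let $\pi\colon\tilde S\to S$ be the minimal resolution of the normalization. Write $\pi^*K_S=K_{\tilde S}+Z$, where $Z$ is an integral divisor, contained in fibers of $\tilde S\to Y_p$, whose image in the normalization is the conductor. We have $Z\cdot\gamma\leq 0$ for every $\pi$-exceptional curve $\gamma$. Hence $Z$ is effective, and it contains every exceptional curve that it meets. Since the conductor contains every curve over the singular line, $Z$ contains every component of the fiber over $p$.

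On the other hand, $\tilde S\to Y_p$ has a reducible fiber over $A\cap Y_p$. So $\tilde S$ dominates the blow-up of a Hirzebruch surface at a point, and it has a section $\sigma$ with $\sigma^2\leq-1$. Then $-\pi^*K_S\cdot\sigma=2+\sigma^2-Z\cdot\sigma\leq 0$, a contradiction.

\medskip
\noindent\textit{\textbf{Step 2}}: The rank of $\dot q$, and the proof of (2).

Near $p$, the polynomial \eqref{disc} equals $q_{11}q_{22}-q_{12}^2$ up to a unit. Its restriction to $Y_p$ is $t^d$. Looking at the coefficient of $t^2$, we see that $\dot q$ has rank $2$ if $d=2$, and rank $1$ if $d\geq 3$.

Let $d\geq 3$. We can assume that $\dot q=x^2$. Apply $\partial/\partial t$ to the two equations of $\Delta$, and take differentials at $p$. We find that $\mathrm{d}c_{d-1}$ is a non-zero multiple of $\mathrm{d}q_{22}$ at $p$. The latter is non-zero, because $X$ is smooth at the point $x=z=0$ over $p$. This proves (2).

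\medskip
\noindent\textit{\textbf{Step 3}}: The inequalities in (1).

Pull everything back to the normalization $\PP^1$ of $C$. The linear form $z$ spans a line subbundle $\OO(v)\subset\VV$, and $\deg\Lambda=-2v$. The quotient $U:=\VV/\OO(v)$ is ample, because $\PP(U)$ maps finitely to $X$ and its tautological bundle is the pull-back of $-K_X$. From $\Lambda=-K_Y-\det\VV$ we get
$$v=s+\deg U.$$
A change of frames modifies $(\partial Q/\partial t)(p)$ by a quadratic form divisible by $z$. Hence the forms $\dot q$ define a nowhere vanishing section of $S^2U\otimes\OO(m-2v)$, which has constant rank.

If the rank is $2$, its determinant gives $\deg U+m-2v=0$, so $m=2s+\deg U$. If the rank is $1$, it determines a line subbundle $U_1\subset U$ with $2\deg U_1+m-2v=0$, so $m=2s+2\deg(U/U_1)$. In both cases $m\geq 2s+2$, and $-K_T\cdot C=m-s\geq s+2$.
\end{proof}

\begin{corollary}\label{TFano}
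The manifold $T$ is Fano, and $-K_Y$ is big.
\end{corollary}

\begin{proof}
It is enough to check that $-K_T$ is positive on every rational curve $C$. If $(-K_T+M)\cdot C\leq 0$, this is Lemma \ref{bad}(1). Otherwise it follows from the ampleness of $-K_T-M$. Then $\varepsilon A-\xi^*K_T$ is ample for small $\varepsilon>0$, and $-K_Y$ is big by \eqref{KY}.
\end{proof}

When $d=2$, we find the smooth divisors that we need by writing down the equation of $X$.

\begin{lemma}\label{two}
Suppose that $d=2$. Then $M\sim L_1+L_2$, where each linear system $|2L_i|$ has a smooth, possibly empty, member $D_i$. Moreover $(-K_T+L_i)\cdot C>0$ for every curve $C$ as in Lemma \ref{bad}.
\end{lemma}

\begin{proof}
We have $\Delta_f\sim 2\det\VV+3\Lambda=-3K_Y-\det\VV$ and $\Delta_f\cdot Y_p=3$. So on every fiber $Y_p$ the bundle $\VV$ has degree $3$, and $\Lambda$ has degree $-1$. Suppose that $\VV_{|Y_p}$ has a quotient $\OO(a)$ with $a\leq 0$. Since $2a-1<0$, the form $Q$ vanishes on the corresponding section. This gives a curve in $X$ of anticanonical degree $a$, which is impossible. Thus $\VV_{|Y_p}\cong\OO(1)^{\oplus 3}$ for every $p$, and there is a vector bundle $\WW$ on $T$ such that
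$$\VV=\xi^*\WW\otimes\OO(A),\qquad\Lambda=-A+\xi^*\Lambda',\qquad\Lambda':=-K_T+M-\det\WW.$$

Let $u$ and $t$ be equations of $A$ and $T_0$. Then $Q=uQ_0+tQ_1$, where $Q_0$ is a section of $S^2\WW\otimes\Lambda'$, and $Q_1$ is a section of $S^2\WW\otimes\Lambda'\otimes\OO(-M)$. The form $Q_1$ defines $E\cup\hat E$. So $Q_1=xy$, where $x$ and $y$ span line subbundles $\WW_1,\WW_2\subset\WW$ which are distinct at every point.

Since $X$ is smooth along $u=x=y=0$, the form $Q_0$ never vanishes at the point $x=y=0$. The polar of this point with respect to $Q_0$ is a linear form $z$, which spans a complement $\WW_0$ of $\WW_1\oplus\WW_2$. We obtain
$$Q=u(z^2+\sigma_1x^2+\sigma_2y^2+\sigma_3xy)+txy.$$
The equation of $\Delta$ is $(t+\sigma_3)^2=4\sigma_1\sigma_2$, so $\sigma_3=0$ by \eqref{disc}.

The coefficients of $uz^2$ and of $txy$ vanish nowhere. Hence $2\WW_0+\Lambda'=0$ and $\WW_1+\WW_2+\Lambda'=M$. Setting $L_i:=\WW_i-\WW_0$, we deduce that
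$$L_1+L_2=M,\qquad\sigma_i\in H^0(T,2L_i),\qquad\WW_0=-K_T,\qquad\WW_i=-K_T+L_i.$$
If $\sigma_1(p)=0$, the smoothness of $X$ at the point $t=y=z=0$ over $p$ gives $\mathrm{d}\sigma_1(p)\neq 0$. The same holds for $\sigma_2$. So $\sigma_i$ defines a smooth divisor $D_i$.

Finally, $Q$ has rank one along $C$, so $\sigma_1$ and $\sigma_2$ vanish on $C$. The ample bundle $U$ in the proof of Lemma \ref{bad} is then the pull-back of $\WW_1\oplus\WW_2$, and this gives the last assertion.
\end{proof}

We can now prove the following more precise version of Theorem \ref{main}(1) and (2).

\begin{thm}\label{strong}
Let $f\colon X\to Y$ be a non-elementary Fano conic bundle, and set $n=\dim X$. Let $C$ be a minimal rational curve of an extremal ray of $Y$, and assume that $s:=K_Y\cdot C\geq 0$. Then $n\geq 3s+8$, and $n\geq 3s+9$ if $s\geq 1$.
\end{thm}

\begin{proof}
By Theorem \ref{romano}, $\rho_X-\rho_Y=2$. By Proposition \ref{wis}, $C\subset\Delta$. So the previous results apply, with $N:=\dim T=n-2$.

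Since $A\cdot C=0$, the curve $C$ is not a fiber of $\xi$, and $(K_T-M)\cdot\xi_*C=s$ by \eqref{KY}. By Lemma \ref{bad}(1), all the $c_j$ vanish on $\xi(C)$. Then \eqref{disc} gives $C\subset T_0$. The inclusion $T_0\subset Y$ is injective on $\NN_1$. Hence $C$ is also a minimal rational curve of an extremal ray of $T$, and $T$ is Fano by Corollary \ref{TFano}.

Suppose that $d\geq 3$. By Lemma \ref{bad}, we can apply Lemma \ref{easy} to the divisor of $c_{d-1}$. We get
$$N\geq-K_T\cdot C-(d-1)M\cdot C\geq(s+2)+2(2s+2)=5s+6.$$
So $n\geq 5s+8$, which implies both inequalities.

Suppose that $d=2$. Take $L_i$ and $D_i$ as in Lemma \ref{two}, and set $v_i:=(-K_T+L_i)\cdot C\geq 1$. From $s=(K_T-L_1-L_2)\cdot C$ we obtain
$$-K_T\cdot C=s+v_1+v_2,\qquad-L_1\cdot C=s+v_2,\qquad-L_2\cdot C=s+v_1.$$
If $v_2\geq 2$, Lemma \ref{easy} applied to $D_1$ gives $N\geq 3s+v_1+3v_2\geq 3s+7$, so $n\geq 3s+9$. The case $v_1\geq 2$ is symmetric.

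If $v_1=v_2=1$, recall that $-K_T-L_1-L_2$ is ample by Lemma \ref{base}. So Proposition \ref{key} applies with $l=s+1$. It gives $N\geq 3s+6$, and $N\geq 3s+7$ when $s\geq 1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $Y$ is not Fano. Then $K_Y$ is non-negative on some extremal ray, and Theorem \ref{strong} gives $n\geq 8$. As in the proof of that theorem, $\rho_X-\rho_Y=2$ and $\Delta\neq\emptyset$. So (3) follows from Lemma \ref{base} and Corollary \ref{TFano}, and $-K_Y$ is big. If $Y$ is not weak Fano, then $-K_Y$ is not nef, so $K_Y$ is positive on some extremal ray. Theorem \ref{strong} then gives $n\geq 12$.
\end{proof}

\section{Examples and related remarks}

\subsection{A construction of Fano conic bundles with $\rho_X-\rho_Y=2$}
We reverse the proof of Lemma \ref{two}, taking $L_1=L_2$. The generic fiber of $X\to T$ will be the blow-up of a plane at two points of degree $2$, as in case (ii) of \cite[Theorem 1.4]{CAS3}.

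\begin{proposition}\label{construction}
Let $T$ be a manifold, and let $L$ be a divisor such that $-K_T+L$ and $-K_T-2L$ are ample. Assume that $\sigma\in H^0(T,2L)$ defines a smooth, non-empty divisor. Then there is a Fano conic bundle
$$f\colon X\to Y:=\PP_T(\OO\oplus\OO(-2L))$$
with $\rho_X-\rho_Y=2$.
\end{proposition}

\begin{proof}
Let $A$ be the tautological divisor of $Y$, with coordinates $u\in H^0(A)$ and $t\in H^0(A+2L)$. Let $Z:=\PP_T(\OO\oplus\OO\oplus\OO(-L))$, with tautological divisor $\eta$ and coordinates $x,y\in H^0(\eta)$, $z\in H^0(\eta+L)$. Define $X\subset Z\times_TY$ by
\begin{equation}\label{equation}
u\bigl(z^2+\sigma x^2+\sigma y^2\bigr)+txy=0.
\end{equation}

Then $X$ is the blow-up of $Z$ along the complete intersection $xy=z^2+\sigma x^2+\sigma y^2=0$. This center is the disjoint union of two copies of the double cover of $T$ branched along $\{\sigma=0\}$, which is smooth and connected. Hence $X$ is smooth, and $\rho_X=\rho_T+3=\rho_Y+2$. The form \eqref{equation} is non-zero at every point of $Y$, so the projection $f\colon X\to Y$ is a conic bundle.

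We have $-K_{Z/T}=3\eta+L$, $-K_{Y/T}=2A+2L$ and $X\sim 2\eta+A+2L$. By adjunction, $-K_X$ is the restriction of $\eta+A+L-K_T$. Under the Segre embedding, this is the restriction of the tautological divisor of a direct sum of line bundles $-K_T+jL$, with $-2\leq j\leq 1$. All of them are ample, so $X$ is Fano.
\end{proof}

\subsection{Examples where the target is not Fano}
On the section $T_0=\{t=0\}$, the divisor $-K_Y$ restricts to $-K_T+2L$. We choose $T$ so that this divisor is not ample. As in the elementary examples of \cite{WIS, ROM2}, ampleness fails along a projective space with negative normal bundle.

\begin{proof}[Proof of Theorem \ref{examples}]
Set $l:=s+1$ and $a:=n-3l-4$. The assumption $n\geq 4s+8$ means that $a\geq l$. Let
$$T:=\PP_{\PP^{n-4}}\bigl(\OO\oplus\OO(a)\oplus\OO(2l)\bigr).$$
Denote by $\zeta$ the tautological divisor, and by $H$ the pull-back of a hyperplane. They span the nef cone of $T$, and $-K_T=3\zeta+(l+1)H$. Set $L:=\zeta-lH$. Then
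$$-K_T+L=4\zeta+H\qquad\text{and}\qquad-K_T-2L=\zeta+(3l+1)H$$
are ample.

Let $x_0\in H^0(\zeta)$, $x_1\in H^0(\zeta-aH)$ and $x_2\in H^0(\zeta-2lH)$ be the coordinates on $T$. Let $b$ be the equation of a smooth hypersurface of degree $2(a-l)$ in $\PP^{n-4}$, with $b=1$ if $a=l$. Consider
$$\sigma:=x_0x_2+bx_1^2\in H^0(T,2L).$$
At a singular point of $\{\sigma=0\}$ we would have $x_0=x_2=0$, and then $b=0$ and $\mathrm{d}b=0$. So this divisor is smooth. Proposition \ref{construction} gives a Fano conic bundle $f\colon X\to Y$ with $\dim X=n$, $\rho_Y=3$ and $\rho_X=5$.

Let $C$ be a line in $\{t=x_1=x_2=0\}\cong\PP^{n-4}\subset Y$. Then $A\cdot C=\zeta\cdot C=0$ and $H\cdot C=1$, so
$$K_Y\cdot C=(K_T-2L)\cdot C=-(l+1)+2l=s.$$
The divisor $A+2\zeta$ is tautological for $\OO(2\zeta)\oplus\OO(2lH)$, hence nef. Thus $C$ is orthogonal to the two independent nef classes $\zeta$ and $A+2\zeta$. Since $\rho_Y=3$, it spans an extremal ray. It is minimal because $H\cdot C=1$.
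\end{proof}

For instance, the example of dimension $8$ is given by \eqref{equation} with
$$T=\PP_{\PP^4}\bigl(\OO\oplus\OO(1)\oplus\OO(2)\bigr),\qquad\sigma=x_0x_2+x_1^2.$$
Its target is a toric sevenfold. The divisor $-K_Y=2A+5\zeta$ is nef and big, and it is trivial on a $\PP^4$.

\subsection{Larger values of $K_Y\cdot C$}\label{further}
Let $n(s)$ be the least dimension of a non-elementary Fano conic bundle whose target has an extremal ray with minimal rational curves of canonical degree $s$. Theorems \ref{examples} and \ref{strong} give
$$n(0)=8,\qquad n(1)=12,\qquad 3s+9\leq n(s)\leq 4s+8\quad\text{for }s\geq 2.$$
We do not know whether $n(s)=4s+8$ for every $s$.

\end{document}
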